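\documentclass[oneside,a4paper,12pt,centertags]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Dom}{\mathsf{Dom}}
\DeclareMathOperator{\sppt}{sppt}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A Short Proof of Finite Propagation Speed]{A Short Proof of Finite Propagation Speed for First Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35F35; Secondary: 47D06}
\keywords{Finite propagation speed, first order systems, $C_0$~groups, moments.}

\begin{abstract}
We give a short proof of the theorem of McIntosh and Morris that a $C_0$ group generated by a first order system on a metric measure space has finite propagation speed. The hypotheses and the bound on the speed are unchanged. We multiply the solution by powers of the distance to its initial support. Duhamel's formula bounds each power by the one before, and the growth of these bounds locates the support.
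\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a self-adjoint first order differential operator in $L^2(\cV)$, where $\cV$ is a Hermitian vector bundle over a complete Riemannian manifold $M$. When the principal symbol obeys $|\sigma_D(x,\xi)|\leq\kappa|\xi|$, the classical energy method shows that $e^{itD}$ enlarges supports by a distance of at most $\kappa|t|$. See~\cite{Chernoff}, and see~\cite{CM} for sharp results in terms of sub-Finsler geometry.

McIntosh and Morris~\cite{MM} removed the assumption of self-adjointness. They express the bound on the symbol as
\begin{equation}\label{comm}
\eta u\in\Dom(D)\quad\text{and}\quad\|[\eta,D]u\|_2\leq\kappa\|\nabla\eta\|_\infty\|u\|_2\qquad\forall u\in\Dom(D),
\end{equation}
where $[\eta,D]u=\eta Du-D(\eta u)$, and they ask only that $iD$ generate a $C_0$ group with
\begin{equation}\label{group}
\|e^{itD}\|\leq ce^{\omega|t|}\qquad\forall t\in\R
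\end{equation}
for some $c\geq1$ and $\omega\geq0$. On manifolds their result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{Thm: manifold}
Let $\cV$ be a Hermitian vector bundle over a separable Riemannian manifold $M$, and let $D$ be a first order differential operator in $L^2(\cV)$. Assume that $iD$ generates a $C_0$ group obeying~\eqref{group}, and that \eqref{comm} holds for every bounded real-valued $\eta\in C^\infty(M)$ with bounded gradient. Then $(e^{itD})_{t\in\R}$ propagates with speed at most $c\kappa$.
\end{theorem}

The main result of~\cite{MM}, restated below as Theorem~\ref{Thm: main}, is the version for $L^p$ spaces over metric measure spaces. Our purpose is to give a simpler proof of both theorems. The idea is as follows. Let $\eta$ be the truncated distance to the support of $u$. Since $[\eta,D]$ commutes with $\eta$, the functions $u_n(t)=\eta^ne^{itD}u$ satisfy, in the integrated sense,
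\[
u_n'=iDu_n+in[\eta,D]u_{n-1},\qquad u_n(0)=0\qquad(n\geq1).
\]
Passing from $u_{n-1}$ to $u_n$ thus costs a factor $c\kappa n$ and one integration in time. The integration cancels the $n$, so $\|u_n(t)\|$ grows with $n$ no faster than $(c\kappa|t|)^n$. This forces $\eta\leq c\kappa|t|$ on the support of $e^{itD}u$.

The closest earlier argument is that of~\cite{MM}, which adapts the higher commutator technique of McIntosh and Nahmod~\cite{MN}. It bounds the operator norm of every iterated commutator $[\eta,[\eta,\dots[\eta,e^{itD}]\dots]]$ by means of a Leibniz expansion under an integral, an induction involving all lower orders, and a binomial summation, and it concludes by duality. We keep from it the use of Duhamel's formula and of a limit $n\to\infty$. Because we follow a single solution and use a weight that vanishes on the data, we need no iterated commutators of the group, no Leibniz or binomial expansion, and no duality.

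Another standard route to propagation bounds is conjugation by exponential weights, which goes back to Combes and Thomas~\cite{CT} and Davies~\cite{Davies}. Sigal and Wu~\cite{SW} apply it to self-adjoint Hamiltonians. Simo Tekeu and Waurick~\cite{STW} combine it with the Fourier--Laplace transform to obtain finite speed for evolutionary equations in $L^2$ with a skew-adjoint spatial operator. We compare this route with ours in Remark~\ref{Rem: compare}.

The individual ingredients below are classical. Commutator bounds for moments of the position operator appear in the work of Hunziker~\cite{Hunziker} and of Radin and Simon~\cite{RS} on the Schr\"odinger equation. The power rule~\eqref{power} is familiar from Wielandt's note~\cite{Wielandt}, and recovering a support from the growth of moments is the idea behind Bang's real Paley--Wiener theorem~\cite{Bang}. No result from these papers is needed here.

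We fix notation in Section~\ref{sec:notation} and give the proof in Section~\ref{sec:main}. Two examples in Section~\ref{sec:special} show the limits of the moment estimate.

\section{Notation}\label{sec:notation}

The setting is that of~\cite{MM}. The space $M$ carries a metric $d$ and a $\sigma$-finite Borel measure, $\cV$ is a complex vector bundle over $M$ with a continuous Hermitian metric, and $L^p(\cV)$ is the Banach space of $p$-integrable sections, where $1\leq p<\infty$. For nonempty $K\subset M$ and $\tau\geq0$, put $K_\tau:=\{x\in M\,;\,d(x,K)\leq\tau\}$. We write $\sppt(u)\subset K$ when $u$ vanishes almost everywhere outside $K$.

The bounded real-valued Lipschitz functions on $M$ form the space $\Lip(M)$, and $\|\eta\|_{\Lip}$ is the Lipschitz constant of $\eta$. A bounded measurable function and the operator of multiplication by it are denoted by the same letter.

When $iD$ generates a $C_0$ group $(e^{itD})_{t\in\R}$, the domain $\Dom(D)$ is dense and invariant under the group, and $\frac{d}{dt}e^{itD}f=iDe^{itD}f=ie^{itD}Df$ for $f\in\Dom(D)$; see~\cite[Section II.1]{EN}. This is all the semigroup theory that we use. It gives the product rule
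\begin{equation}\label{product}
\tfrac{d}{ds}\big(e^{i(t-s)D}y(s)\big)=e^{i(t-s)D}\big(y'(s)-iDy(s)\big)
\end{equation}
for every differentiable $y:\R\to L^p(\cV)$ with values in $\Dom(D)$, since the difference quotient equals
\[
e^{i(t-s-h)D}\,\frac{y(s+h)-y(s)}{h}+e^{i(t-s)D}\,\frac{e^{-ihD}y(s)-y(s)}{h}.
\]

The group \emph{propagates with speed at most} $v$ if $\sppt(u)\subset K$ implies $\sppt(e^{itD}u)\subset K_{v|t|}$ for all $t\in\R$.

\section{The Main Result}\label{sec:main}

We first treat metric measure spaces, and return to Theorem~\ref{Thm: manifold} afterwards.

\begin{theorem}[{\cite[Theorem 3.1]{MM}}]\label{Thm: main}
Let $1\leq p<\infty$, and let $D$ be a linear operator in $L^p(\cV)$. Assume that, for some constants $c\geq1$, $\omega\geq0$ and $\kappa>0$:
\begin{enumerate}
\item\label{1} $iD$ generates a $C_0$ group in $L^p(\cV)$ with $\|e^{itD}\|\leq ce^{\omega|t|}$ for all $t\in\R$;
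\item\label{2} whenever $\eta\in\Lip(M)$ and $u\in\Dom(D)$, we have $\eta u\in\Dom(D)$,
\[
\|[\eta,D]u\|_p\leq\kappa\|\eta\|_{\Lip}\|u\|_p\qquad\text{and}\qquad[\eta,[\eta,D]]u=0.
\]
\end{enumerate}
Then $(e^{itD})_{t\in\R}$ propagates with speed at most $c\kappa$.
\end{theorem}

The proof rests on an estimate for the moments of a single weight.

\begin{lemma}\label{Lem: moments}
Let $D$ have property~\eqref{1}. Let $\eta$ be a bounded measurable function with $\eta\,\Dom(D)\subset\Dom(D)$, and suppose that $[\eta,D]$ extends to a bounded operator $B$ that commutes with $\eta$. If $u\in L^p(\cV)$ and $\eta u=0$, then
\begin{equation}\label{moments}
\|\eta^ne^{itD}u\|_p\leq(c\|B\||t|)^n\,ce^{\omega|t|}\|u\|_p\qquad\forall t\in\R,\ \forall n\geq0.
\end{equation}
In particular, $e^{itD}u=0$ almost everywhere on the set where $|\eta|>c\|B\||t|$.
\end{lemma}

\begin{proof}
Replacing $D$ by $-D$ if necessary, we may take $t\geq0$. Let $n\geq1$. Since $B$ commutes with $\eta$, we have on $\Dom(D)$ the power rule
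\begin{equation}\label{power}
\eta^nD-D\eta^n=\sum_{j=0}^{n-1}\eta^jB\eta^{n-1-j}=nB\eta^{n-1}.
\end{equation}
For $f\in\Dom(D)$, apply \eqref{product} to $y(s)=\eta^ne^{isD}f$ and integrate over $[0,t]$. By~\eqref{power}, this gives Duhamel's formula
\[
\eta^ne^{itD}f=e^{itD}\eta^nf+in\int_0^te^{i(t-s)D}B\,\eta^{n-1}e^{isD}f\,ds.
\]
Both sides are bounded linear functions of $f\in L^p(\cV)$, so by density we may take $f=u$. The first term on the right then vanishes. Hence the quantities $m_n(t):=e^{-\omega t}\|\eta^ne^{itD}u\|_p$ satisfy
\[
m_0(t)\leq c\|u\|_p,\qquad m_n(t)\leq c\|B\|\,n\int_0^tm_{n-1}(s)\,ds.
\]
As $n\int_0^ts^{n-1}ds=t^n$, induction gives $m_n(t)\leq(c\|B\|t)^nc\|u\|_p$, which is~\eqref{moments}.

Finally, for each rational $r>c\|B\|t$, estimate \eqref{moments} shows that
\[
\|\mathbf{1}_{\{|\eta|\geq r\}}\,e^{itD}u\|_p\leq r^{-n}\|\eta^ne^{itD}u\|_p\to0\qquad\text{as }n\to\infty.
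\]
The union of these sets $\{|\eta|\geq r\}$ is $\{|\eta|>c\|B\|t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
Let $\sppt(u)\subset K$ and $t\in\R$, and put
\[
\eta(x):=\min\{d(x,K),\,c\kappa|t|+1\}.
\]
Then $\eta u=0$ and $\|\eta\|_{\Lip}\leq1$. By property~\eqref{2} and the density of $\Dom(D)$, the commutator $[\eta,D]$ extends to an operator of norm at most $\kappa$ that commutes with $\eta$. By Lemma~\ref{Lem: moments}, $e^{itD}u$ vanishes almost everywhere on $\{\eta>c\kappa|t|\}=M\setminus K_{c\kappa|t|}$.
\end{proof}

\begin{remark}
The refinements noted in~\cite[Remarks 3.3, 3.4 and 3.6]{MM} also follow. The derivation of \eqref{moments} uses no special property of the norm or of the fibres. The fibres may therefore be infinite dimensional, and the hypotheses may refer to any equivalent norm, since returning to $\|\cdot\|_p$ costs a factor independent of $n$. Moreover, suppose that $\zeta\in\Lip(M)$ equals $1$ on $K$ and that $c|t|\,\|[\zeta,D]\|<1$. The lemma with $\eta=1-\zeta$ shows that $\sppt(e^{itD}u)\subset\sppt(\zeta)$ whenever $\sppt(u)\subset K$.
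\end{remark}

\begin{remark}\label{Rem: compare}
When $\eta u=0$, the vector $\eta^ne^{itD}u$ is the $n$-fold commutator of $\eta$ with $e^{itD}$, applied to $u$. Thus \eqref{moments} is also a consequence of the operator bound~\cite[(3.3)]{MM}. The simplification is that these vectors obey a one-step recursion of their own, so the operator bound is never needed.

Multiplying \eqref{moments} by $\lambda^n/n!$, where $\lambda>0$, and summing over $n$ gives
\[
\|e^{\lambda\eta}e^{itD}u\|_p\leq ce^{(\omega+c\lambda\|B\|)|t|}\|u\|_p,
\]
which is the estimate sought in the method of exponential weights. To reach it by that method, one first justifies $e^{\lambda\eta}De^{-\lambda\eta}=D+\lambda B$, for instance by summing \eqref{power} and using that $D$ is closed. One then invokes the bounded perturbation theorem, or combines Duhamel's formula with Gronwall's inequality. Working with the powers themselves avoids the series, the perturbation theorem and Gronwall's inequality.
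\end{remark}

In Theorem~\ref{Thm: manifold} only smooth weights are allowed. As in~\cite{MM}, we obtain them from the following result of Azagra, Ferrera, L\'opez-Mesas and Rangel~\cite{AFLR}: for every Lipschitz function $h$ on a separable Riemannian manifold and every $\epsilon>0$, there is a $C^\infty$ function $g$ with $|g-h|\leq\epsilon$ and $\|g\|_{\Lip}\leq\|h\|_{\Lip}+\epsilon$.

\begin{proof}[Proof of Theorem~\ref{Thm: manifold}]
Let $\sppt(u)\subset K$, $t\in\R$ and $r>c\kappa|t|$. Choose $\epsilon>0$ with $r-3\epsilon>c\kappa(1+\epsilon)|t|$, and let $g$ approximate $h=\min\{d(\cdot,K),r\}$ as above. Take $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,\epsilon]$, $|\theta'|\leq1$ and $\theta(s)\geq s-2\epsilon$. Then $\eta:=\theta\circ g$ is smooth and bounded, vanishes on $K$, and has $\|\nabla\eta\|_\infty\leq1+\epsilon$. Since $D$ is of first order, $[\eta,D]$ is a multiplication operator, so it commutes with $\eta$. Its norm is at most $\kappa(1+\epsilon)$ by~\eqref{comm}. On the set $\{d(\cdot,K)\geq r\}$ we have $\eta\geq r-3\epsilon$, so $e^{itD}u$ vanishes almost everywhere there by Lemma~\ref{Lem: moments}. Now let $r$ decrease to $c\kappa|t|$ along a sequence.
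\end{proof}

\section{Some Special Cases}\label{sec:special}

The following two examples are not needed for the proof. The first shows that \eqref{moments} is sharp when $c=1$, and the second shows why the double commutator must vanish.

\medskip
\noindent\textbf{Case I.}\quad
Let $M=\R$ and $D=-i\frac{d}{dx}$, with domain $W^{1,p}(\R)$. Then $e^{itD}u(x)=u(x+t)$ and $[\eta,D]=i\eta'$, so $c=\kappa=1$ and $\omega=0$. Suppose that $\sppt(u)\subset K=[0,\epsilon]$ and $t>\epsilon$, and let $\eta$ be the weight used to prove Theorem~\ref{Thm: main}. The translate $e^{itD}u$ is supported in $[-t,\epsilon-t]$, so
\[
(t-\epsilon)^n\|u\|_p\leq\|\eta^ne^{itD}u\|_p\leq t^n\|u\|_p.
\]
As $\epsilon$ is arbitrary, no constant in \eqref{moments} can be lowered in this case.

\medskip
\noindent\textbf{Case II.}\quad
Let $M=\{0,1\}\subset\R$ with counting measure, let $p=2$, and put $Du(x)=u(1-x)$. This operator is self-adjoint and $\|[\eta,D]\|=\|\eta\|_{\Lip}$, so every hypothesis of Theorem~\ref{Thm: main} holds with $c=\kappa=1$ and $\omega=0$, except that $[\eta,[\eta,D]]$ need not vanish. We have $e^{itD}=(\cos t)I+i(\sin t)D$. For $u=\mathbf{1}_{\{0\}}$ and $\eta(x)=x$, it follows that
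\[
\|\eta^ne^{itD}u\|_2=|\sin t|\qquad\forall n\geq1.
\]
The bound \eqref{moments} survives for $n=1$, where the power rule is trivial. For small $t\neq0$ it fails for every $n\geq2$, and the solution reaches the point $1$ instantly.

\end{document}
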